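\documentclass[aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Multistability without resonances in nonlinear networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary scattering of a weak wave from a nonlinear network is known to
become multivalued near narrow resonances. We prove that on a 3-connected
network with two leads no resonance is needed. For arbitrary bond lengths and
either sign of the nonlinearity, multistability occurs at every large wave
number $k$, already at incoming intensities of order $k^{-2}$. The reflection
and transmission amplitudes of the coexisting states approximate all values
allowed by flux conservation. In the attractive case there are infinitely many
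scattering states at every wave number and every nonzero intensity.
\end{abstract}

\maketitle

Nonlinear quantum graphs are a minimal model for light in fiber networks and
for condensates in branched traps. Gnutzmann, Smilansky and Derevyanko
\cite{GSD} set up their stationary scattering theory. They found numerically,
on a tetrahedron with two leads, that a weak incoming wave produces several
coexisting states if the wave number is tuned to a narrow resonance. The
statistics of these linear resonances was later analysed in \cite{GSS,CT}.
Gnutzmann and Waltner \cite{GW} developed a short-wave perturbation theory and
obtained multistability on open graphs with one or two nonlinear bonds. In
other systems very low thresholds are known near an embedded bound state
\cite{SV}, which the Kerr effect may itself bring into existence \cite{BS}. At
weak input all of these results rely on the proximity of a bound state.

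Here we show that a well connected network of nonlinear bonds needs no tuning.
The result holds for the exact equation on every 3-connected graph, including
the tetrahedron, and for all bond lengths. Throughout the range
$k^{-2}\ll I\ll k$ of incoming intensities, every outgoing wave that conserves
flux is approximated by a scattering state in which the nonlinear term is small
everywhere. For attractive bonds the threshold is exactly zero at every $k$,
once strong internal fields are admitted. In the states that we construct, each
bond carries an almost standing wave which nearly vanishes at both ends. The
phases of these waves balance at the vertices like forces in a stressed planar
framework. As in \cite{GSD}, multistability means the coexistence of stationary
states with the same incoming wave.

\section{Nonlinear waves on a 3-connected graph}

Let $\Gamma$ be a simple graph with $V\ge4$ vertices and $B$ bonds which remains
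connected when any two vertices are deleted. On the bond $e$, of arbitrary
length $L_e>0$, the wave function obeys
\begin{equation}
 -\psi_e''+g_e|\psi_e|^2\psi_e=k^2\psi_e ,\qquad k>0 .
\end{equation}
The $g_e$ are nonzero and have a common sign, negative in the attractive case.
At each vertex $j$ the wave function is continuous, and its outgoing derivatives
add up to $\lambda_j\psi(j)$, with arbitrary real $\lambda_j$. Linear leads are
attached to two different vertices $1$ and $2$. They carry the waves
\begin{equation}
 \sqrt I\,(e^{-ikx}+re^{ikx})\qquad\text{and}\qquad \sqrt I\,te^{ikx}.
\end{equation}
A solution of these equations is a \emph{scattering state}. All constants below
may depend on the network.

\subsection{Almost standing waves on one bond}

We drop the index $e$ and write $\psi(x)=Au(\kappa x)$, with $A=\kappa\sqrt\nu$
and $\mu=k^2/\kappa^2$. Then
\begin{equation}
 u''=-\mu u+\nu g|u|^2u,\qquad 0\le y=\kappa x\le\kappa L. \label{scaled}
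\end{equation}
A weak-field and a strong-field scaling will be treated together. Each has a
small parameter $s$:
\[
 \text{(W)}\quad \kappa=k,\ \ s=\nu;
 \qquad\qquad
 \text{(S)}\quad \nu=1,\ \ g<0,\ \ s=\mu .
\]
The vertex values are written as $\psi(j)=az_j$, with $a>0$ and $z_j$ of order
one. We put
\begin{equation}
 N=\kappa\nu,\qquad \epsilon=a\sqrt\nu,\qquad h=a/A=\epsilon/N .
\end{equation}
The number $N$ measures the nonlinear phase accumulated along the bond.

Equation \eqref{scaled} describes a particle in a central potential \cite{GSD}.
Let $U(y;C,q)$ be its solution with $U(0)=iq$ and $U'(0)=C$, where $C$ lies in a
compact subset of $(0,\infty)$ and $q$ is real and small. For $q=0$ and small
$s$ this is a real oscillation $f$. By the implicit function theorem,
$\re(\bar UU')$ has a zero $T(C,q)$ near the first positive zero of $f$. Energy
and angular momentum are conserved, and they determine $(C,q)$ locally. The
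Cauchy data at $T$ are therefore a rotation of those at $0$:
\begin{equation}
 U(y+T)=-e^{i\Omega}U(y). \label{precession}
\end{equation}
Here $T$ and the small angle $\Omega$ are smooth in $(C,q,s)$. Complex
conjugation shows that $T$ is even and $\Omega$ is odd in $q$. In (W) we have
$T=\pi$ and $\Omega=0$ at $\nu=0$. Thus, in both scalings,
\begin{equation}
 T=T_0+\nu\tau(C,q),\qquad \Omega=\nu q\chi(C,q),
\end{equation}
where $T_0=\pi$ in (W), $T_0=0$ in (S), and $\tau,\chi$ are smooth up to $s=0$.

We need two facts about $\tau$ and $\chi$. Their leading order in (W) is also
contained in \cite{GW}. First, if $f_0$ is the amplitude of $f$, then
$C^2=\mu f_0^2-\nu gf_0^4/2$ and
\[
 T(C,0)=\int_0^\pi\bigl[\mu-\tfrac12\nu gf_0^2(1+\sin^2\theta)\bigr]^{-1/2}d\theta .
\]
At $s=0$ this gives $\tau=3\pi gC^2/8$ in (W) and $\tau\propto C^{-1/2}$ in (S).
Hence $\partial_C\tau\ne0$. Second, substitution into the linearized equation
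verifies that
\[
 U=f+\frac{iq}{C}\Bigl(f'-\frac{\nu g}{2}f\int_0^yf^2\Bigr)+O(q^2).
\]
Comparison with $U'(T)=-Ce^{i\Omega}$ yields
\begin{equation}
 \chi(C,0)=-\frac{g}{2C}\int_0^Tf^2\,dy\ne0 . \label{chi}
\end{equation}

The bond holds exactly $n$ half-waves when $C=C_n$, where $nT(C_n,0)=\kappa L$.
The derivative of $\kappa L/T(C,0)$ has exact order $N$. For large $N$, any given
$C$ is therefore within $O(1/N)$ of some $C_n$ with a prescribed parity
$\sigma=(-1)^n$. This is why no condition on the lengths will be needed.

\begin{lemma}\label{bond}
Let the bond run from $i$ to $j$. Let $C_n>0$ and $(z_i,z_j)$ range over compact
sets on which $d=\sigma z_j-z_i\ne0$. Put $\hat d=d/|d|$ and $w=\pm C_n$, with
either sign. For small $\epsilon$, $s$ and $1/N$, Eq.~\eqref{scaled} has a
uniformly bounded solution with
\[
 u(0)=hz_i,\quad u(\kappa L)=hz_j,\quad
 u'(0)=w\hat d+\epsilon Z,\quad \sigma u'(\kappa L)=w\hat d+\epsilon\tilde Z .
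\]
The functions $Z,\tilde Z$ are smooth in $(z_i,z_j,w,\epsilon,s,1/N)$ and
covariant under a common phase rotation of $z_i,z_j$. At $\epsilon=s=1/N=0$ both
are perpendicular to $d$, and
\begin{equation}
 \tilde Z-Z=i\hat d\,\rho\,\im(z_i/\hat d), \label{twist}
\end{equation}
where $\rho=C_nL\chi(C_n,0)/T(C_n,0)$ has the sign of $-g$.
\end{lemma}

\begin{proof}
Take $u(y)=e^{i\phi}U(y+hp/C;C,hq)$, and require the first argument of $U$ to
equal $nT(C,hq)+h\tilde p/C$ at $y=\kappa L$. Put $\ell=L/T(C_n,0)$, so that
$n\nu=N\ell$. By \eqref{precession} the conditions on the five real unknowns
$(\phi,p,\tilde p,q,C)$ are
\begin{align*}
 z_i&=e^{i\phi}h^{-1}U(hp/C;C,hq),\\
 \sigma z_j&=e^{i\phi+i\vartheta}h^{-1}U(h\tilde p/C;C,hq),
   \qquad \vartheta=n\Omega=\epsilon\ell q\chi(C,hq),\\
 \tau(C,hq)-\tau(C_n,0)&=h(p-\tilde p)/(N\ell C).
\end{align*}
With $h=\epsilon/N$ these equations are smooth in all parameters. At
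$\epsilon=0$ they reduce to
\[
 z_i=e^{i\phi}(p+iq),\qquad \sigma z_j=e^{i\phi}(\tilde p+iq),\qquad C=C_n .
\]
This system has the smooth local inverse given by $Ce^{i\phi}=w\hat d$, so the
implicit function theorem applies. At $1/N=0$ the two slopes are $Ce^{i\phi}$
and $Ce^{i\phi+i\vartheta}$, with $C=C_n$. Expansion in $\epsilon$ gives the last
assertions, and \eqref{chi} gives the sign.
\end{proof}

\subsection{The vertex conditions as a balance of forces}

Lemma \ref{bond} will be used on the bonds of a spanning subgraph $\Gamma_0$.
The other bonds are called \emph{spare}. Let $\delta_j$ be the unit vectors of
$\mathbb R^V$. For a bond $e$ from $i$ to $j$ define
\begin{equation}
 b_e=\sigma_e\delta_j-\delta_i,\qquad d_e(z)=b_e^Tz .
\end{equation}
The sums of the outgoing slopes $u'$ on $\Gamma_0$ form a vector
\begin{equation}
 F=F^0+\epsilon F^1\in\mathbb C^V,\qquad
 F^0(z;w)=-\sum_{e\in\Gamma_0}w_e\hat d_e(z)\,b_e, \label{force}
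\end{equation}
where $F^1$ is smooth. After division by $A\kappa$ the matching conditions read
$K=0$, where
\begin{equation}
 K=F+F^{\rm spare}+\frac h\kappa\Bigl[ik\Bigl(z_1-\frac{2\sqrt I}{a}\Bigr)\delta_1
   +ikz_2\delta_2-\sum_j\lambda_jz_j\delta_j\Bigr]. \label{K}
\end{equation}
We regard $\mathbb C^V$ as a real space with the scalar product
$\langle\eta,z\rangle=\re\sum_j\bar\eta_jz_j$. The flux is constant along each
bond. Hence, whether or not $K$ vanishes,
\begin{equation}
 \langle iz,K\rangle=\frac{hk}{\kappa}D(z),\qquad
 D(z)=|z_1|^2+|z_2|^2-\frac{2\sqrt I}{a}\re z_1 . \label{flux}
\end{equation}

\subsection{The set of outgoing waves}

Since $a(z_1,z_2)=\sqrt I\,(1+r,t)$, the condition $D=0$ says that $(r,t)$ lies
on the sphere $|r|^2+|t|^2=1$. Call a set of scattering states
\emph{$\delta$-dense} if every point of this sphere is within $\delta$ of one of
their pairs $(r,t)$. Such a set has at least a constant times $\delta^{-3}$
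elements.

\begin{theorem}\label{weak}
For either sign of the nonlinearity and every $\delta>0$ there is an $M$ with the
following property. For every pair $(k,I)$ with
\begin{equation}
 Mk^{-2}\le I\le k/M, \label{range}
\end{equation}
the scattering states that satisfy $|g_e||\psi_e|^2<\delta k^2$ on all bonds are
$\delta$-dense.
\end{theorem}

\begin{theorem}\label{strong}
Let the nonlinearity be attractive. There are constants $I_0>0$ and
$I_\delta>0$, independent of $k$, such that the following holds for all $k>0$ and
$I>0$.
\begin{enumerate}
\item There are infinitely many scattering states. For some $c>0$ and all large
 $R$, at least $cR^B$ of them have $\max|\psi|\le R$.
\item Their transmitted intensities $|t|^2I$ are dense in $[0,\min(I,I_0)]$. In
 particular, $|t|^2$ is dense in $[0,1]$ if $I\le I_0$.
\item They are $\delta$-dense if $I<I_\delta$.
\end{enumerate}
\end{theorem}

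\section{Non-resonant scattering from a nonlinear network}

\subsection{The tetrahedron as an example}

At leading order we must solve $F^0=0$. With $w_e=\omega_e|d_e|$ this becomes the
linear equation
\begin{equation}
 \sum_{e\in\Gamma_0}\omega_ed_e(z)\,b_e=0 . \label{stress}
\end{equation}
On the tetrahedron take an odd number of half-waves on every bond, so that
$d_e=-(z_i+z_j)$. Put $\omega_e=1$ on the triangle $123$ and $\omega_e=-1$ on the
bonds at vertex $4$. Then
\[
 z=(\beta_1,\ \beta_2,\ -\beta_1-\beta_2,\ 0)
\]
solves \eqref{stress} for every $\beta\in\mathbb C^2$. The values at the two
leads can thus be prescribed freely. We first extend this to all 3-connected
graphs, and then show that it persists in the exact equations.

\subsection{The linear problem: equilibrium in general position}

Call two complex numbers \emph{independent} if they are linearly independent over
$\mathbb R$, and call $\beta\in\mathbb C^2$ \emph{regular} if its entries are
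independent. The next construction is a signed version of the rubber-band
embeddings of Tutte and of Linial, Lov\'asz and Wigderson \cite{rubber}. Rank
counts of the kind used in its proof are standard for signed graphs
\cite{signed}.

\begin{lemma}\label{graph}
There are a spanning subgraph $\Gamma_0$ with a vertex $v$ of valency three,
signs $\sigma_e$ for which the $b_e$ span $\mathbb R^V$, and nonzero real weights
$\omega_e$, positive on the bonds not at $v$, with the following property.
Equation \eqref{stress} has a solution $z^0$ with $(z^0_1,z^0_2)=\beta$ which is
linear in $\beta$ with real coefficients. For regular $\beta$,
\begin{enumerate}
\item[(i)] all $d_e(z^0)$, $e\in\Gamma_0$, are nonzero, and at each vertex two of
 them are independent;
\item[(ii)] $z_i^0\ne\pm z_j^0$ whenever a spare bond joins $i$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The subgraph and the signs.}
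Let $\Gamma_0$ be a 3-connected spanning subgraph with a minimal set of bonds. By
Mader's theorem \cite{Mader}, each of its cycles contains a vertex of valency
three. If $\Gamma_0-\{1,2\}$ has no cycle, one of its leaves has valency three in
$\Gamma_0$. In either case we find a vertex $v\ne1,2$ of valency three. Let
$v_1,v_2,v_3$ be its neighbours, and put $\Gamma'=\Gamma_0-v$.

A set of bonds is \emph{balanced} if the product of the signs around each of its
cycles is $+1$. For a connected set on $m$ vertices, the $b_e$ have rank $m-1$ if
the set is balanced and rank $m$ otherwise. A vector $\delta_i$ counts here as an
unbalanced loop at $i$.

Every simple graph of minimal valency at least three contains a subdivided
tetrahedron \cite{Dirac}. Choose one in $\Gamma_0$. Put $\sigma_e=-1$ on one bond
of each of its six paths, and $\sigma_e=1$ elsewhere. Each vertex misses one of
the four subdivided triangles, so
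\begin{equation}
 \Gamma_0-j\ \text{ is unbalanced for every vertex } j. \label{unbalanced}
\end{equation}
For positive weights we can therefore define, on $\mathbb R^{V-1}$,
\[
 G=\Bigl(\sum_{e\in\Gamma'}\omega_eb_eb_e^T\Bigr)^{-1},\qquad
 \frac{\partial G}{\partial\omega_e}=-Gb_eb_e^TG .
\]
Orient the bonds at $v$ away from $v$. Their vectors are $c_m-\delta_v$, with
$c_m=\pm\delta_{v_m}$. For $J\in\mathbb C^3$ with $J_1+J_2+J_3=0$, define $z$ on
$\Gamma'$ by $z=G\sum_mJ_mc_m$. We show that finitely many rational functions of
the weights do not vanish identically. We then fix positive weights at which all
of them are nonzero.

\emph{Independence.}
Let $P$ be either (a) the pair $(b_e,b_f)$ for two adjacent bonds of $\Gamma'$,
or (b) the pair $(\delta_i,\delta_j)$ for two vertices of $\Gamma'$. We claim that
$P^Tz$ consists of two independent linear forms in $J$. This means
$\det(P^TGQ)\not\equiv0$, where $Q=(c_1-c_2,c_1-c_3)$. The Cauchy--Binet formula,
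applied to the coefficient of $x^2$ in $\det(G^{-1}+xQP^T)$, gives
\[
 \frac{\det(P^TGQ)}{\det G}
 =\sum_{S\subset\Gamma',\,|S|=V-3}\det(b_S,P)\det(b_S,Q)\prod_{e\in S}\omega_e .
\]
So we need a set $S$ of bonds that completes both $P$ and $Q$ to bases.

By Edmonds' theorem \cite{Edmonds}, two matroids on the same set have a common
independent set of size $n$ if $\rk_1X+\rk_2Y\ge n$ for every partition
$X\sqcup Y$. We apply it to the vectors $b_e$ modulo $P$ and modulo $Q$. In case
(a) we may assume $e,f\in X$. Add $P$ to $X$, and add the three bonds at $v$ to
$Y$. The required inequality becomes $\rk X+\rk Y-V\ge2$.

Call a vertex \emph{shared} if both $X$ and $Y$ touch it. For a connected
component $E$ of $X$ or of $Y$, let $m(E)$ be its number of shared vertices. Let
$\iota(E)$ be $1$ if $E$ is balanced and $0$ otherwise. Then
\begin{equation}
 \rk X+\rk Y-V=\sum_E\bigl(\tfrac12m(E)-\iota(E)\bigr). \label{count}
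\end{equation}
Suppose that some $E$ has $m(E)\le2$ and contains an unshared vertex. By
3-connectedness $E$ contains all vertices, so the other set touches at most two.
This is possible only in case (b), with $X$ touching just $i$ and $j$. Then
$\rk X=2$, and $\rk Y=V$ by \eqref{unbalanced}, as required.

Otherwise all terms of \eqref{count} are nonnegative, and a term vanishes only if
$E$ is a single bond. The component $E_Y$ containing $v$ contributes at least
$1/2$. In case (b) the components containing the two loops contribute at least
$1$ together. The integer \eqref{count} is then at least $2$.

In case (a) the component $E_X$ containing $e,f$ contributes at least $1/2$.
Suppose the sum is $1$. Then $E_X$ and $E_Y$ are balanced and have three shared
vertices each, and all other components are single bonds. Since all valencies are
at least three, a single-bond component of $X$ would have both ends in $E_Y$. The
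third shared vertex of $E_Y$ would then be a cut vertex of $\Gamma_0$. The same
argument applies with $X$ and $Y$ exchanged, so $\Gamma_0=E_X\cup E_Y$. Each of
these two sets carries a $\pm1$-valued function annihilated by its $b_e$. After a
change of sign the two functions agree at two of the three shared vertices.
Deleting the third leaves a balanced graph, contrary to \eqref{unbalanced}. This
proves the claim.

\emph{The vertex $v$.}
Put $W_1=(c_1-c_2)^TG(c_1-c_3)$, and define $W_2,W_3$ cyclically. The derivative
$-\partial W_1/\partial\omega_e$ is the product of the values of $d_e$ at
$J=(1,-1,0)$ and $J=(1,0,-1)$. The graph $\Gamma'$ is a triangle or has a vertex
of valency at least three, so it has three pairwise adjacent bonds. By (a), each
of the two factors vanishes identically for at most one of them. Hence
$W_m\not\equiv0$.

The quadratic forms $\sum c_m^TGc_nJ_mJ_n$ and $\sum W_mJ_m^2$ agree at the
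permutations of $(1,-1,0)$, hence on the whole plane $\sum J_m=0$. It follows
that
\[
 z_v:=c_m^Tz-W_mJ_m
\]
does not depend on $m$. The bonds at $v$ have $d_m=W_mJ_m$. With
$\omega_m=-1/W_m$, the left side of \eqref{stress} is
$\sum J_mc_m-\sum J_m(c_m-\delta_v)=0$. By (b), the map
$J\mapsto(z_1,z_2)=\beta$ is invertible, with real coefficients. Statement (i)
now follows from (a). Statement (ii) follows from (b) if the spare bond does not
end at $v$.

Finally, suppose that $z_v\equiv c^Tz$ with $c=\pm\delta_i$, where a spare bond
joins $i$ to $v$. Taking $J_m=0$ gives $(c_m-c)^TG(c_n-c_l)\equiv0$ for every
permutation $(m,n,l)$. Differentiation in $\omega_e$ gives
$\alpha_{e,m}(\alpha_{e,n}-\alpha_{e,l})\equiv0$, where
$\alpha_{e,m}=b_e^TG(c_m-c)$. Since $d_e=\sum_m\alpha_{e,m}J_m\not\equiv0$,
exactly one $\alpha_{e,m}$ is nonzero. By (a), adjacent bonds have different $m$.
The terms of $\sum_e\omega_e\alpha_{e,m}b_e=c_m-c$ thus have disjoint supports,
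so every bond of $\Gamma'$ ends at $i$. This is impossible, because $\Gamma'$ is
simple and has a cycle.
\end{proof}

\subsection{The closed network: lifting the degeneracy}

Fix a regular $\beta$ and put $w_e^0=\omega_e|d_e(z^0)|$. The zero $z^0$ of
$F^0(\,\cdot\,;w^0)$ is degenerate. Indeed, $F^0$ vanishes at all nearby points
of the real space
\[
 \mathcal R=\{\zeta:\ d_e(\zeta)\in\mathbb R\,d_e(z^0)\ \text{for all } e\in\Gamma_0\},
\]
whose elements are known in rigidity theory as parallel redrawings
\cite{Whiteley}. We show that the precession $\Omega$ removes this degeneracy.

The derivative of $-F^0(\,\cdot\,;w^0)$ at $z$ is the symmetric operator $H_z$
given by
\[
 H_z\xi=i\sum_ew_e^0\hat d_e\theta_e(\xi)b_e,\qquad
 \langle\eta,H_z\xi\rangle=\sum_ew_e^0|d_e|\,\theta_e(\eta)\theta_e(\xi),
\]
where $\theta_e(\xi)=\im\bigl(d_e(\xi)/d_e(z)\bigr)$. Its kernel at $z^0$ is
\begin{equation}
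 \ker H_{z^0}=\mathcal R\oplus\mathbb R\,iz^0 . \label{kernel}
\end{equation}
The right side lies in the kernel by \eqref{stress}, because $\theta_e(iz^0)=1$.
Conversely, let $H_{z^0}\xi=0$. The three numbers $w_e^0\hat d_e$ at $v$ span the
plane and add up to zero. Hence $\theta_e(\xi)$ is the same on these three bonds,
and we can make it zero by subtracting a multiple of $iz^0$. All other $w^0_e$ are
positive, so $\langle\xi,H_{z^0}\xi\rangle=0$ forces $\xi\in\mathcal R$.

Let $\mathcal X$ be the orthogonal complement of \eqref{kernel}, and let $\Pi$ be
the orthogonal projection onto the hyperplane $\mathcal R\oplus\mathcal X$. For
$\zeta\in\mathcal R$ near $z^0$, $\xi\in\mathcal X$ and real numbers $w^1_e$,
define
\begin{equation}
 \Phi_\epsilon(\zeta,\xi)=\epsilon^{-1}\,\Pi F(\zeta+\epsilon\xi;\,w^0+\epsilon w^1)
 \big|_{s=1/N=0}.
\end{equation}

\begin{lemma}\label{closed}
For each regular $\beta$ there is an $\epsilon_0>0$ with the following property.
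For $0\le\epsilon\le\epsilon_0$ one can choose a base point $z^0(\beta')$, with
$\beta'$ near $\beta$, a vector $w^1$, and a nondegenerate zero $(\zeta,\xi)$ of
$\Phi_\epsilon$, such that $z=\zeta+\epsilon\xi$ has $(z_1,z_2)=\beta$. These
choices are continuous in $\epsilon$, and $z=z^0(\beta)$ at $\epsilon=0$. The same
$\epsilon_0$ serves for all $e^{i\varphi}\beta$.
\end{lemma}

\begin{proof}
Since $F^0(\zeta;w^0)=0$, the map is smooth up to $\epsilon=0$, where
\[
 \Phi_0=\Pi\bigl[-H_\zeta\xi+F^0(\zeta;w^1)+F^1(\zeta;w^0)\bigr].
\]
For $\eta\in\mathcal R$ put
$q_e(\eta)=\im(\eta_i/\hat d_e)=\im(\sigma_e\eta_j/\hat d_e)$. Lemma \ref{bond}
and \eqref{twist} give
\begin{equation}
 \langle\eta,\Phi_0\rangle=-\sum_ew_e^1\,d_e(\eta)/\hat d_e
   -\sum_e\rho_e\,q_e(\zeta)q_e(\eta). \label{reduced}
\end{equation}
The $b_e$ span $\mathbb R^V$, so the map $\eta\mapsto(d_e(\eta)/\hat d_e)_e$ is
injective. Hence some $w^1$ makes \eqref{reduced} vanish for all $\eta$ at
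$\zeta=z^0$. We take the one of least norm.

The last sum in \eqref{reduced} is a definite form on $\mathcal R$. Indeed, the
$\rho_e$ have a common sign. If all $q_e(\eta)$ vanish, then each $\eta_j$ is a
real multiple of two independent numbers by Lemma \ref{graph}(i), so $\eta=0$.

The $\mathcal R$-component of $\Phi_0$ therefore does not involve $\xi$, and it
has an invertible derivative in $\zeta$. At $\zeta=z^0$ the
$\mathcal X$-component is affine in $\xi$, and its linear part is invertible by
\eqref{kernel}. So $\Phi_0$ has a nondegenerate zero with $\zeta=z^0$, and this
zero continues to small $\epsilon$.

Replacing $\beta$ by a nearby $\beta'$ applies one real linear map of the plane to
all entries of $z^0$ and of the vectors in $\mathcal R$. The whole construction is
therefore smooth in $\beta'$. The resulting map $\beta'\mapsto(z_1,z_2)$ is the
identity at $\epsilon=0$, so the implicit function theorem provides
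$\beta'(\epsilon)$. The last assertion follows from phase covariance.
\end{proof}

\subsection{Consequences for scattering: coexisting states}

We now attach the leads and restore the spare bonds.

\begin{lemma}\label{open}
Let $\beta$ be regular, with $\im\beta_1\ne0$. Let $a$ and $I$ be related by
$a|\beta|^2=2\sqrt I\re\beta_1$. Consider either of the limits
\begin{enumerate}
\item[(W)] a sequence with $\nu\to0$, $\epsilon\to0$ and $N\epsilon\to\infty$;
\item[(S)] $\kappa\to\infty$, with $k$ and $a=\epsilon<\epsilon_0$ fixed.
\end{enumerate}
Here $\epsilon_0$ may have to be decreased, independently of $k$ and of the phase
of $\beta$. Then there are scattering states with $|\psi|=O(A)$ on the bonds and
$(z_1,z_2)\to\beta$. They exist along a subsequence in (W), and for all large
$\kappa$ in (S).
\end{lemma}

\begin{proof}
\emph{Spare bonds.}
We need solutions that depend continuously on $z$ in a fixed neighbourhood and
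give $F^{\rm spare}=o(\epsilon)$. In (S) we use Lemma \ref{bond} with a scale
$\kappa'=\sqrt\kappa$ in place of $\kappa$. Lemma \ref{graph}(ii) allows this, and
$F^{\rm spare}=O(\kappa'^2/\kappa^2)$.

In (W) put $\gamma=(a^2/k)^{1/3}=(\epsilon^2/N)^{1/3}\to0$. Take the solution with
$\psi(0)=az_i$ and $\psi'(0)=kap/\gamma$, where $p\in\mathbb C$ is bounded. The
function $\tilde u=\gamma\psi/a$ satisfies
\[
 \tilde u(x)=\gamma z_i\cos kx+p\sin kx
  +\gamma g\int_0^x\sin k(x-x')\,|\tilde u|^2\tilde u\,dx' .
\]
One iteration turns the condition $\psi(L)=az_j$ into
\begin{equation}
 z_j=z_i\cos kL+\Delta p-\tfrac38gL\cos(kL)\,|p|^2p+O(\gamma+1/k), \label{cubic}
\end{equation}
where $\Delta=\gamma^{-1}\sin kL$. The error estimate also holds for first
derivatives in $(z_i,p)$.

Pass to a subsequence on which $\Delta$ has a limit in $[-\infty,\infty]$. If the
limit is infinite, the contraction principle solves \eqref{cubic} with $|p|\le1$.
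If it is finite, we may assume $\cos kL\to\pm1$. The limiting equation is
$\Delta p-\Xi|p|^2p=z_j\mp z_i$, with $\Xi=\pm3gL/8$. Its right side is nonzero by
Lemma \ref{graph}(ii). It has a root collinear with the right side for which
$|p|^2>\Delta/\Xi$. The eigenvalues $\Delta-\Xi|p|^2$ and $\Delta-3\Xi|p|^2$ of the
Jacobian are then nonzero, so this root persists. In both cases
$|\psi|=O(a/\gamma)=o(A)$ and
\[
 F^{\rm spare}/\epsilon=O\bigl(1/(N\gamma)\bigr)=O\bigl((N\epsilon)^{-2/3}\bigr)\to0 .
\]

\emph{The full system.}
Take the data of Lemma \ref{closed}. On $\Gamma_0$ choose integers $n_e$ of parity
$\sigma_e$, and signs, such that $w_e=\pm C_{n_e}$ is within $O(1/N)$ of
$w^0_e+\epsilon w^1_e$. Put $z=e^{i\varphi}(\zeta+\epsilon\xi)$ and consider the
equations
\begin{equation}
 \epsilon^{-1}\Pi\bigl(e^{-i\varphi}K\bigr)=0,\qquad D(z)=0 \label{system}
\end{equation}
for $(\zeta,\xi,\varphi)$. By \eqref{force} and \eqref{K}, the left side of the
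first equation equals $\Phi_\epsilon(\zeta,\xi)$ plus a continuous error
\begin{equation}
 O\Bigl(s+\frac1N+\frac{|w-w^0-\epsilon w^1|+|F^{\rm spare}|}{\epsilon}\Bigr),
 \label{error}
\end{equation}
which tends to zero.

Without this error, the zero of Lemma \ref{closed} solves \eqref{system} with
$\varphi=0$. It is nondegenerate, uniformly in $\epsilon$, because $\Phi_\epsilon$
does not depend on $\varphi$ and
$\partial_\varphi D=2(\sqrt I/a)\im\beta_1\ne0$. Brouwer's theorem now gives
solutions of \eqref{system} whose distance from this zero tends to zero.

For these solutions $e^{-i\varphi}K$ is orthogonal to the hyperplane
$\mathcal R\oplus\mathcal X$. By \eqref{flux} it is also orthogonal to
$i(\zeta+\epsilon\xi)$, which is close to $iz^0$ and so lies outside that
hyperplane. Hence $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Call a point $(r,t)$ of the sphere admissible if $\beta=(1+r,t)$ is regular and
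$\im r\ne0$. Admissible points are dense, and they satisfy
$|\beta|^2=2\re\beta_1$. Suppose that the theorem fails. By compactness there is a
sequence with $k^2I\to\infty$ and $I/k\to0$ along which one admissible point stays
at distance at least $\delta/2$ from all the states in question. Take
\begin{equation}
 a=\sqrt I,\qquad \nu=\bigl(\Lambda/(k^2I)\bigr)^{1/3}, \label{nu}
\end{equation}
where $\Lambda\to\infty$ so slowly that $\nu\to0$ and
$\epsilon^6=\Lambda I^2/k^2\to0$. Then $(N\epsilon)^2=\Lambda\to\infty$. Lemma
\ref{open} gives states with $|\psi|^2=O(\nu k^2)$ whose amplitudes $(r,t)$
converge to the excluded point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Take $\beta=e^{i\varphi}(1,i)$ and $I_0=\epsilon_0^2$. Given
$0<a^2<\min(I,I_0)$, choose $\varphi$ with $\cos\varphi=a/\sqrt I$. Lemma
\ref{open} gives states with $|t|^2I=a^2|z_2|^2\to a^2$, which proves part 2. For
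part 3, apply Lemma \ref{open} with $a=\sqrt I$ to a finite $\delta/2$-net of
admissible points.

For part 1 fix one value of $a$ as in part 2. Brouwer's theorem only requires the
error \eqref{error} to be below a fixed bound. For a small fixed $c_0>0$ we may
therefore use all $n_e$ of the right parity with
$|w_e-w^0_e-\epsilon w^1_e|\le c_0$. On the spare bonds we may use
$\kappa'=c_0\kappa$ and all $C_n\in[1,2]$. Every bond thus allows at least a
constant times $\kappa$ values of $n_e$. Different choices give different states,
since $n_e$ is the integer nearest to $L_e$ divided by the least period of
$|\psi_e|$. All these states have $\max|\psi|=O(\kappa)$.
\end{proof}

\subsection{The role of connectivity}

Theorem \ref{strong} fails for 2-connected graphs. Consider a ring whose two arcs
between the leads have lengths $L_1$ and $L_2$, with $g=-1$ and $\lambda_j=0$.
Assume that $|n_1L_2-n_2L_1|\ge c/n_1$ for all positive integers $n_1,n_2$, as
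holds when $L_1/L_2$ is the golden ratio. Then for each $k$ the scattering state
is unique at small $I$. The obstruction is of the Diophantine type found in
\cite{NRS} for standing waves on this graph.

To see this, take a sequence of states with $I\to0$. The two vertex values are at
most $2\sqrt I$ in modulus, and the slopes of the two arcs at vertex $1$ are
opposite up to $O(\sqrt I)$. Suppose that the modulus $\kappa^2$ of one slope tends
to infinity. In the scaling (S), with $h=\sqrt I/\kappa$, both arcs carry orbits
$U$ with $C=1+O(\sqrt I/\kappa^2)$ and $q=O(h)$. Such an orbit has modulus $O(h)$
only within $O(h)$ of the multiples of $T$. Hence
$\kappa L_e=n_eT(1,0)+O(\sqrt I/\kappa)$. This gives
$|n_1L_2-n_2L_1|=O(\sqrt I/n_1)$, which is excluded.

The states are therefore bounded. Any limit vanishes at both vertices and has
opposite slopes there. It must be zero, since otherwise $L_1/L_2$ would be
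rational. Near zero the implicit function theorem gives uniqueness, because the
linear ring has no bound state.

\subsection{Orders of magnitude in fiber optics}

Let $L$ be a typical bond length, and let $\nu_{\rm in}=|g|I/k^2$ be the relative
size of the nonlinear term at the incoming intensity. The range \eqref{range}
becomes $(kL)^{-4}\ll\nu_{\rm in}\ll(kL)^{-1}$. Its upper end is where the incoming
wave alone would acquire a nonlinear phase of order one. By \eqref{nu}, the
relative size of the nonlinear term on the bonds need only be large compared with
$[\nu_{\rm in}(kL)^4]^{-1/3}$. For meter-long fibers, $kL\sim10^7$, and with
$\nu_{\rm in}\sim10^{-9}$ this scale is about $5\times10^{-7}$. These figures ignore
losses, and we have not estimated the constants in the theorems.

\section{Conclusion}

Cycles produce multistability at weak input near isolated resonances \cite{GSD}.
We have proved that 3-connectedness produces it at every large wave number, for
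all bond lengths, and with outgoing waves that fill the whole sphere allowed by
flux conservation. For attractive bonds there is no threshold at any wave number,
and the number of states is infinite.

The proof needs all bonds to be nonlinear with a common sign, so it does not cover
the single nonlinear bond used in the numerics of \cite{GSD}. We do not claim that
the exponent in $k^{-2}$ is optimal. We have also not determined which of the new
states are stable under the time-dependent equation, or whether they can be
reached from the linear state by a slow change of parameters.

\end{document}
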